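\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theoremN}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand\bZ{{\mathbb Z}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cS{{\mathcal S}}
\newcommand\RE{\mathsf{RE}}
\newcommand\coRE{\mathsf{coRE}}
\DeclareMathOperator{\err}{err}

\title{On the complexity of quantum perfect matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A quantum perfect matching of a graph assigns a projection to each edge, so that the projections at every vertex add up to $1$. We show that every synchronous nonlocal game is equivalent to the perfect matching game of a graph of maximum degree three whose pathwidth is bounded by an absolute constant. The equivalence holds for finite-dimensional, limiting and commuting operator strategies at once, and the three existence problems are complete for $\RE$, $\Pi^0_2$ and $\coRE$ respectively. This answers a question of Cui, Man\v{c}inska, Nezhadi and Roberson in the two models not covered by a recent theorem of A.~Chen. It also shows that Chen's decidability result for planar graphs does not extend to all proper minor-closed classes.

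We then prove that undecidability persists with a constant gap. In particular, the quantum matching number can be approximated within a factor $7/6$ in polynomial time, but for some $\eta>0$ no algorithm approximates it within a factor $1+\eta$.
\end{abstract}

\tableofcontents

\section*{Introduction}

Many properties of a finite graph can be tested by questioning two players who are not allowed to communicate. If the players share entanglement they can sometimes pass the test although the property fails, and this gives rise to quantum colorings, quantum isomorphisms and so on.

Cui, Man\v{c}inska, Nezhadi and Roberson \cite{CMNR} introduced such a test for perfect matchings. The players can pass it with certainty exactly when there are projections $P_e$, one for each edge, with
\[
 \sum_{e\ni v}P_e=1\quad\text{for every vertex }v.
\]
For bipartite graphs this yields nothing new, since taking traces verifies the condition in Hall's marriage theorem. The complete graph $K_7$, on the other hand, has a solution in $6\times 6$ matrices \cite{LBPC}, although its order is odd.

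Ordinary perfect matchings can be found in polynomial time \cite{Edm}, and it is asked in \cite[\S1.2]{CMNR} whether the existence of quantum ones is decidable at all. The question has three versions, because there are three standard models of entanglement: finite-dimensional ($q$), limiting ($qa$) and commuting operator ($qc$). The second is the one in which the entangled value of the game is $1$. The third is the setting of the characterization of quantum isomorphism by planar homomorphism counts \cite{MR}.

A.~Chen \cite{Chen} has recently proved that the exact finite-dimensional version is undecidable, even for cubic graphs. The other two models are not considered there. In the opposite direction, building on work of Arkhipov \cite{Ark}, Chen shows that a planar graph has a finite-dimensional quantum perfect matching only if it has an ordinary one. The problem is thus decidable for planar graphs.

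One might hope that it is decidable whenever some minor is excluded, or at least for graphs of bounded treewidth, on which every monadic second-order property can be tested efficiently \cite{Cou}. This is not so. The following combines Theorem~\ref{th.main} and Corollary~\ref{cor.main}. A graph is \emph{subcubic} if all of its degrees are at most three.

\begin{theoremN}
There is a constant $w$ such that every synchronous game is equivalent, in all three models, to the perfect matching game of a subcubic graph of pathwidth at most $w$. On such graphs, the existence of a quantum perfect matching is $\RE$-complete in the model $q$, $\Pi^0_2$-complete in the model $qa$, and $\coRE$-complete in the model $qc$.
\end{theoremN}

A second way around an undecidability theorem is to ask only for an approximate answer. Write $\nu(G)$ for the matching number of $G$, and $\nu_q(G)$ for its finite-dimensional quantum analogue, the projective packing number of the line graph. The next statement summarizes Corollary~\ref{cor.gap} and Proposition~\ref{pr.76}.

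\begin{theoremN}
Every graph satisfies $\nu(G)\le\nu_q(G)\le\frac76\nu(G)$. There is an $\eta>0$ such that it is $\RE$-hard to distinguish subcubic graphs that have a finite-dimensional quantum perfect matching from those with $\nu_q(G)\le(1-\eta)|V(G)|/2$.
\end{theoremN}

The same holds for the entangled value of the perfect matching game, played on equal or adjacent vertices.

Our starting point is a trace identity for $K_5$ and the resulting inequality for $K_7$ with an edge removed. Both are due to Chen \cite[Lemmas 6.1 and 6.3]{Chen}, as is the idea of basing a reduction on equality cases. We allow the second graph a third point of attachment. Copies glued at that point then force any number of projections, of unspecified individual traces, to be orthogonal. The bound on the pathwidth comes from a separate construction, which stores all variables of a system as the diagonal blocks of a single projection and reads them off by conjugating with a shift. It is related in spirit to the use of conjugacy relations by Slofstra \cite{Slo} and by Fu, Miller and Slofstra \cite{FMS}. The gap theorem starts from the corresponding result for $3$-coloring \cite{CM,Har}.

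Section~\ref{se.prel} fixes the terminology. Section~\ref{se.Hall} contains the counting argument that turns systems of constraints into graphs. The theorem on pathwidth is proved in Section~\ref{se.main}, and the one on approximation in Section~\ref{se.gap}.

\section{Preliminaries}\label{se.prel}

Graphs are finite and simple. Multigraphs may have parallel edges, but no loops. We write $M_k$ for the algebra of complex $k\times k$ matrices and $e_{ij}$ for its matrix units.

A finite von Neumann factor $M$ has a unique tracial state $\tau$, which is faithful, and we set $\|x\|_2=\tau(x^*x)^{1/2}$. Two standard facts will be used without comment. If a sum of projections is at most $1$, then its terms are mutually orthogonal. If $F\in M$ is a projection of trace $1/k$, then there is an isomorphism $M\cong FMF\otimes M_k$ that takes $F$ to $1\otimes e_{11}$.

\subsection{Games and models}

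We attach a class of finite factors to each model:
\begin{itemize}
 \item $\cF_q$ consists of the matrix algebras;
 \item $\cF_{qa}$ consists of the finite factors that embed in an ultrapower of the hyperfinite $\mathrm{II}_1$ factor;
 \item $\cF_{qc}$ consists of all finite factors.
\end{itemize}
Each class is closed under passing from $M$ to $M\otimes M_k$ or to a non-zero corner $pMp$. From now on $t$ stands for one of $q$, $qa$, $qc$.

A \emph{synchronous game} $\cG$ has finitely many questions $x$ and answers $a$, and a set of losing quadruples $(x,a,y,b)$ that includes all $(x,a,x,b)$ with $a\ne b$. It has a \emph{perfect $t$-strategy} if and only if some $M\in\cF_t$ contains projections $p_{x,a}$ with
\begin{equation}\label{eq.game}
 \sum_a p_{x,a}=1\ \text{ for all }x,\qquad p_{x,a}p_{y,b}=0\ \text{ for all losing }(x,a,y,b).
\end{equation}
This is proved in \cite{PSSTW,KPS} (for $t=qc$, take an extreme trace to obtain a factor), and the reader may take it as the definition.

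We need the following known results. Completeness refers to computable many-one reductions.

\begin{theorem}\label{th.known}
Deciding whether a synchronous game has a perfect $t$-strategy is $\RE$-complete for $t=q$ \cite{JNVWY}, $\Pi^0_2$-complete for $t=qa$ \cite{MNY}, and $\coRE$-complete for $t=qc$ \cite{Slo,KPS}.
\end{theorem}

\subsection{Matchings}

Let $G$ be a multigraph, and let $P=(P_e)_{e\in E(G)}$ be a family of projections in a finite factor $M$. Set
\[
 \Delta_v=1-\sum_{e\ni v}P_e,\qquad \err(P)=\sum_{v\in V(G)}\|\Delta_v\|_2.
\]

\begin{definition}
The family $P$ is a \emph{matching in $M$} if all $\Delta_v\ge0$, and a \emph{perfect matching in $M$} if all $\Delta_v=0$. A \emph{$t$-perfect matching} is a perfect matching in some $M\in\cF_t$. We write $\nu_t(G)$ for the supremum of $\sum_e\tau(P_e)$ over all matchings in members of $\cF_t$.
\end{definition}

In the \emph{perfect matching game} of a graph \cite{CMNR}, each player receives a vertex and must answer with an edge containing it. They win if the two edges are equal or disjoint. For an edge $e=ab$, the relations \eqref{eq.game} give $p_{a,e}=p_{a,e}p_{b,e}=p_{b,e}$. Hence this game has a perfect $t$-strategy exactly when the graph has a $t$-perfect matching.

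Large degrees can be removed by the usual splitting of vertices. Given a graph $G$, replace each vertex $v$ with incident edges $e_1,\dots,e_d$, $d\ge4$, by a path
\[
 w_1,z_1,w_2,z_2,\dots,z_{d-1},w_d,
\]
and attach $e_i$ to $w_i$. Call the resulting subcubic graph $G^\flat$.

\begin{lemma}\label{le.split}
Every perfect matching of $G$ in $M$ extends to one of $G^\flat$. Restricting a family of projections from $G^\flat$ to $G$ does not increase $\err$.
\end{lemma}
\begin{proof}
For the first claim, put $P_{e_1}+\dots+P_{e_i}$ on $z_iw_{i+1}$ and its complement on $w_iz_i$. The second follows from the identity $\Delta_v=\sum_i\Delta_{w_i}-\sum_i\Delta_{z_i}$.
\end{proof}

\subsection{Systems and width}

A graph has \emph{cutwidth} at most $w$ if its vertices can be ordered so that every initial segment is left by at most $w$ edges. Treewidth is at most pathwidth, and pathwidth is at most cutwidth (see \cite{Bod}). It is the cutwidth that we will bound.

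\begin{definition}\label{def.system}
A \emph{system} $\cS$ is a finite set of variables together with a list $C_1,\dots,C_m$ of non-empty subsets, called \emph{contexts}, which cover that set. Its \emph{width} is
\[
 \max_i\,\bigl|(C_1\cup\dots\cup C_i)\cap(C_i\cup\dots\cup C_m)\bigr|.
\]
Suppose that a projection $p_x\in M$ is given for every variable $x$. The family is
\begin{enumerate}
 \item[(1)] a \emph{solution} if $\sum_{x\in C}p_x=1$ for every context $C$;
 \item[(2)] a \emph{packing} if, for every context $C$, the projections $p_x$, $x\in C$, are mutually orthogonal and have total trace $1/6$.
\end{enumerate}
\end{definition}

Solutions are the quantum perfect matchings of hypergraphs considered in \cite{CMNR}. Packings are an auxiliary notion, in which the constant $1/6$ comes from $K_7$. Note that no context is larger than the width.

\section{A Hall-type counting theorem}\label{se.Hall}

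Let $K$ be the complete graph on $\{u,v,h,1,2,3,4\}$ with the edge $uv$ removed.

Let $B$ be a multigraph whose edges, which we call \emph{wires}, are partitioned into non-empty \emph{clusters}. We build a graph $G(B)$ on the vertices of $B$ and some new ones. For each wire $g=ab$, take a copy $K_g$ of $K$ and replace $g$ by the two edges $u_ga$ and $v_gb$, the \emph{legs} of $g$. Then, in each cluster, identify all of the vertices $h_g$ to a single vertex, the \emph{hub} of the cluster.

\begin{theorem}\label{th.Hall}
Suppose that there are exactly $3|V(B)|$ clusters, and let $M$ be a finite factor. In any perfect matching of $G(B)$ in $M$, the two legs of each wire $g$ carry the same projection $P_g$, and
\begin{enumerate}
 \item[(1)] $(P_g)$ is a perfect matching of $B$;
 \item[(2)] within each cluster, the $P_g$ are mutually orthogonal and have total trace $1/6$.
\end{enumerate}
Conversely, every family of projections in $M$ satisfying (1) and (2) arises in this way.
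\end{theorem}

To see the connection with Hall's theorem, delete $V(B)$ from $G(B)$. What remains has one odd component for each cluster. In an ordinary perfect matching each of these would need its own partner in $V(B)$, and the marriage condition fails by a factor of three. With projections, each component turns out to need only a third of a partner. The condition then holds with equality, and this determines what happens in every component.

Here is the form in which the theorem will be used. Given a system $\cS$, define $B$ as follows. For each context $C$ and each $x\in C$ there are two vertices $a_{x,C}$ and $b_{x,C}$, and the following wires:
\begin{itemize}
 \item a wire $g(x,y,C)$ between $a_{x,C}$ and $b_{x,C}$ for each $y\in C\setminus\{x\}$;
 \item five \emph{padding} wires between the same two vertices;
 \item a \emph{main} wire $g(x,x,C)$ between $b_{x,C}$ and $a_{x,C'}$, where $C'$ is the next context containing $x$ when the list is read cyclically (possibly $C'=C$).
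\end{itemize}
Each padding wire is a cluster by itself. To define the other clusters, identify each context $C$ with $\bZ/|C|$ in some way, and take the sets
\[
 \{g(x,x+j,C)\mid x\in C\},\qquad j\in\bZ/|C|.
\]
We write $G(\cS)$ for the graph $G(B)$.

\begin{corollary}\label{cor.Hall}
The subcubic graph $G(\cS)^\flat$ has a perfect matching in $M$ if and only if $\cS$ has a packing in $M$. Its cutwidth is bounded by a function of the width of $\cS$.
\end{corollary}
\begin{proof}
By Lemma~\ref{le.split}, the first claim can be checked for $G(\cS)$. Put $I=\sum_C|C|$. Then $B$ has $2I$ vertices and $5I+I$ clusters, so Theorem~\ref{th.Hall} applies.

Suppose that $(P_g)$ satisfies (1) and (2). Subtracting the equations at $a_{x,C}$ and $b_{x,C}$ shows that consecutive main wires of $x$ carry the same projection. So all of them carry one projection $p_x$. Condition (2) for the clusters with $j=0$ says that $(p_x)$ is a packing.

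Conversely, let $(p_x)$ be a packing. Put $p_y$ on $g(x,y,C)$. On the padding wires of $(x,C)$, put five projections of trace $1/6$ that add up to $1-\sum_{y\in C}p_y$. Then (1) and (2) hold.

Finally, let $\cS$ have width $k$. To each context $C$ assign a block of vertices of $G(\cS)^\flat$: those that come from the $a_{x,C}$, the $b_{x,C}$, and the graphs $K_g$ of the wires listed for the pairs $(x,C)$. Every cluster belongs to a single context, so the blocks are disjoint, and their sizes are bounded in terms of $k$. Order them as the contexts are ordered. The only edges between different blocks are the legs joining a main wire $g(x,x,C)$ to $a_{x,C'}$. The legs of this kind belonging to $x$ cross the gap between two consecutive blocks at most twice, and only if $x$ occurs on both sides of it. So each gap is crossed by at most $2k$ edges. A cut inside a block is therefore crossed by at most $4k$ edges besides those within the block.
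\end{proof}

The proof of the theorem rests on two identities. The first is \cite[Lemma 6.1]{Chen}, stated there for matrices. We include the argument, which we will need again in Section~\ref{se.gap}.

\begin{lemma}\label{le.cubic}
If $\Sigma$ is the sum of the projections in a matching of $K_5$, then $\tau(\Sigma^3-3\Sigma^2+2\Sigma)=0$.
\end{lemma}
\begin{proof}
For any finite family of projections $P_e$ with sum $\Sigma$, expansion gives
\begin{equation}\label{eq.cubic}
 \tau(\Sigma^3-3\Sigma^2+2\Sigma)=\sum_{e,e',e''\text{ distinct}}\tau(P_eP_{e'}P_{e''}).
\end{equation}
Among any three edges of $K_5$, two meet. Any two of three factors are cyclically adjacent, so every term on the right vanishes.
\end{proof}

\begin{lemma}\label{le.key}
Let $P$ be a perfect matching of $G(B)$, and fix a wire $g$. Let $U$ and $V$ be the projections on its legs, and let $E$ be the sum of the projections on the six edges of $K_g$ at the hub. Put $S=U+V$ and $Q=1-E$. Then
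\begin{equation}\label{eq.key}
 9\tau(S)-3\tau(E)=\tau\bigl((U-V)(5+S)(U-V)\bigr)+3\tau\bigl(Q(S+S^2)Q\bigr).
\end{equation}
\end{lemma}

The case $Q=0$ is the computation in \cite[Lemma 6.3]{Chen}.

\begin{proof}
Let $\Sigma$ be the sum of the projections on the ten edges of $K_g$ inside $\{h,1,2,3,4\}$. The sums of the projections of $K_g$ at these five vertices add up to $4+E$. This counts $\Sigma$ twice, and it counts once the edges to $u$ and $v$, which contribute $(1-U)+(1-V)$. Thus
\begin{equation}\label{eq.Sigma}
 2\Sigma=3+Z,\qquad\text{where }Z=S-Q.
\end{equation}
Consequently $8(\Sigma^3-3\Sigma^2+2\Sigma)=(Z+3)(Z+1)(Z-1)$, and Lemma~\ref{le.cubic} gives
\[
 \tau(Z^3+3Z^2-Z)=3.
\]
Since $Q^2=Q$, we have
\begin{align*}
 \tau(Z^2)&=\tau(S^2)-2\tau(SQ)+\tau(Q),\\
 \tau(Z^3)&=\tau(S^3)-3\tau(S^2Q)+3\tau(SQ)-\tau(Q).
\end{align*}
Substitution yields
\[
 3\tau(E)=3-3\tau(Q)=\tau(S^3+3S^2-S)-3\tau\bigl(Q(S+S^2)Q\bigr).
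\]
Subtract this from $9\tau(S)$ and use
\[
 10S-3S^2-S^3=(2S-S^2)(5+S)=(U-V)^2(5+S).\qedhere
\]
\end{proof}

Denote the right-hand side of \eqref{eq.key} by $\sigma_g$, and attach the index $g$ to $U$, $V$, $E$, $S$ and $Q$ as well. Since $S_g\ge U_g\ge0$,
\begin{equation}\label{eq.sigma}
 \sigma_g\ge5\|U_g-V_g\|_2^2+3\|U_gQ_g\|_2^2.
\end{equation}
This inequality holds for arbitrary projections $U_g,V_g$ and any self-adjoint $Q_g$.

\begin{proof}[Proof of Theorem~\ref{th.Hall}]
Take a perfect matching of $G(B)$. The equations at the vertices of $B$ give $\sum_g\tau(S_g)=|V(B)|$, and those at the hubs give $\sum_g\tau(E_g)=3|V(B)|$. By Lemma~\ref{le.key},
\begin{equation}\label{eq.count}
 \sum_g\sigma_g=9|V(B)|-9|V(B)|=0.
\end{equation}
Hence every $\sigma_g$ vanishes. By \eqref{eq.sigma} we get $U_g=V_g=:P_g$ and $P_g\le E_g$, and by \eqref{eq.key} we get $\tau(E_g)=6\tau(P_g)$. Now (1) consists of the equations at $V(B)$. Condition (2) holds because the projections $E_g$ of a cluster add up to $1$.

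For the converse we use the Kochen--Specker set of \cite{LBPC}, which is a perfect matching $(k_e)$ of $K_7$ by rank-one projections in $M_6$ (see also \cite[Lemma 6.2]{Chen}). Fix a cluster, and let $F$ be the sum of its projections $P_g$. As $\tau(F)=1/6$, we may identify $M$ with $FMF\otimes M_6$ so that $F=1\otimes k_{uv}$. Then $P_g=p_g\otimes k_{uv}$, where the $p_g$ are projections that add up to $1$.

The set $N=\{u1,v2,34\}$ is an ordinary perfect matching of $K-h$. On an edge $e$ of $K_g$ put the projection
\[
 \begin{cases}
 p_g\otimes k_e+(1-p_g)\otimes1&\text{if }e\in N,\\
 p_g\otimes k_e&\text{otherwise,}
 \end{cases}
\]
and put $P_g$ on both legs. The equations at $u_g$, $v_g$ and the four numbered vertices hold, and the sum at the hub is $\sum_gp_g\otimes1=1$. Do this for every cluster. The equations at $V(B)$ hold by (1).
\end{proof}

\section{Main results}\label{se.main}

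\begin{theorem}\label{th.main}
There are a constant $w$ and a polynomial-time algorithm with the following property. Given a synchronous game $\cG$, the algorithm outputs a subcubic graph $G$ of cutwidth at most $w$ such that, for each $t\in\{q,qa,qc\}$,
\[
 \cG\text{ has a perfect $t$-strategy}\iff G\text{ has a $t$-perfect matching}.
\]
\end{theorem}

We first draw the consequences stated in the Introduction.

\begin{corollary}\label{cor.main}
On subcubic graphs of pathwidth at most $w$, the existence of a $t$-perfect matching is $\RE$-complete for $t=q$, $\Pi^0_2$-complete for $t=qa$ and $\coRE$-complete for $t=qc$.

Some such graph has a $qa$-perfect matching but no $q$-perfect matching, and some such graph has a $qc$-perfect matching but no $qa$-perfect matching.
\end{corollary}
\begin{proof}
Membership in the three classes follows from Theorem~\ref{th.known}, because perfect matching games are synchronous. Hardness follows from Theorems~\ref{th.known} and~\ref{th.main}. The three sets of graphs are nested, since $\cF_q\subset\cF_{qa}\subset\cF_{qc}$, and they are distinct because they are complete for distinct classes.
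\end{proof}

In view of Corollary~\ref{cor.Hall}, we have two things left to do: pass from solutions to packings, and reduce the width of an arbitrary system to a constant. The first is short.

\begin{lemma}\label{le.pack}
From a system $\cS$ of width $k$ one can construct in polynomial time a system $\cS^+$ of width at most $k+11$ such that, for each $t$, the system $\cS$ has a solution in a member of $\cF_t$ if and only if $\cS^+$ has a packing in a member of $\cF_t$.
\end{lemma}
\begin{proof}
Add variables $r_1,\dots,r_{11}$. List first the pairs $\{r_i,r_j\}$, $i<j$, and then, for each context $C$ of $\cS$ in turn, the eleven sets $C\cup\{r_j\}$. The bound on the width is clear.

A solution $(p_x)$ in $M$ gives a packing in $M\otimes M_{12}$, by sending $x$ to $p_x\otimes e_{12,12}$ and $r_j$ to $1\otimes e_{jj}$.

Conversely, in a packing of $\cS^+$ in $M$ the $r_j$ are mutually orthogonal, and any two have total trace $1/6$. Each of them therefore has trace $1/12$, and so does $F=1-\sum_jr_j$. For a context $C$ of $\cS$, the projection $\sum_{x\in C}p_x$ lies under $F$ and has trace $1/12$, so it equals $F$. Thus $(p_x)$ is a solution in $FMF$.
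\end{proof}

For the second task we need a supply of relations. We use the same letter for a variable and for its projection, and write $\widehat a=1-2a$. Call a relation between projections \emph{expressible} if there is a fixed system, in the given variables and some private ones, such that projections in any $M$ satisfy the relation exactly when they extend to a solution in $M$. Conjunctions of expressible relations are expressible, and so is the result of declaring a variable private.

\begin{lemma}\label{le.express}
The relations $a=0$, $a=b$, $a+b=c$, $a\le b$, $ab=0$, $ab=c$ and $ab=ba$ are expressible.

There is also a fixed system with two distinguished variables $a,b$ such that $\widehat a\,\widehat b=-\widehat b\,\widehat a$ in every solution, and such that every pair in $M$ with this property extends to a solution in $M\otimes M_2$.
\end{lemma}
\begin{proof}
For the first three relations use, respectively, the pairs of contexts
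\[
 \{a,d\},\{d\};\qquad \{a,d\},\{b,d\};\qquad \{a,b,d\},\{c,d\}.
\]
Making a variable private in $a+b=c$ gives the order and orthogonality relations. If $ab$ is a projection then $a$ and $b$ commute, so $ab=c$ is expressed by
\[
 c+a'=a,\qquad c+b'=b,\qquad a'b'=0.
\]
Making $c$ private gives commutation.

For either sign, the relation ``$a,b,c$ commute and $\widehat a\,\widehat b\,\widehat c=\pm1$'' is expressible too. Take a context $\{d_1,d_2,d_3,d_4\}$, and impose $a=d_1+d_2$, $b=d_1+d_3$, and either $c=d_2+d_3$ or $c=d_1+d_4$.

We can therefore express the Mermin--Peres square \cite{Mer}. This is a $3\times3$ array of symmetries $A_{ij}$, commuting along rows and columns, in which all row and column products are $1$ except that of the last column, which is $-1$. The last row and the last column give
\[
 A_{21}A_{11}\,A_{22}A_{12}=A_{31}A_{32}=A_{33}=-A_{23}A_{13}=-A_{21}A_{22}\,A_{11}A_{12},
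\]
so $A_{11}$ and $A_{22}$ anticommute. Conversely, let $\alpha,\beta\in M$ be anticommuting symmetries, and choose anticommuting symmetries $X,Z\in M_2$. Then
\[
 \begin{pmatrix}
 \alpha\otimes1&1\otimes Z&\alpha\otimes Z\\
 1\otimes X&\beta\otimes1&\beta\otimes X\\
 \alpha\otimes X&\beta\otimes Z&\alpha\beta\otimes XZ
 \end{pmatrix}
\]
is such an array.
\end{proof}

These relations are enough to apply an automorphism. Let $e,f,f'$ be projections such that both $\widehat f$ and $\widehat{f'}$ anticommute with $\widehat e$. Conjugation by either of them interchanges $e$ and $1-e$, so
\[
 \theta(y)=\widehat{f'}\,\widehat f\;y\;\widehat f\,\widehat{f'}
\]
defines an automorphism of $eMe$.

\begin{lemma}\label{le.theta}
There is an expressible relation in $e,f,f',y,y'$ which, for $e,f,f'$ as above, is equivalent to ``$y\le e$ and $y'=\theta(y)$''.
\end{lemma}
\begin{proof}
Take a private variable $z$. Require that $y\le e$, $y'\le e$ and $ze=0$, that $y+z$ commute with $f$, and that $y'+z$ commute with $f'$. These conditions are expressible by Lemma~\ref{le.express}.

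Assume the first three. Then $\widehat fy\widehat f\le1-e$ and $\widehat fz\widehat f\le e$. Comparing the two corners, we see that $\widehat f(y+z)\widehat f=y+z$ holds if and only if $z=\widehat fy\widehat f$. In the same way, the last condition holds if and only if $y'=\widehat{f'}z\widehat{f'}$.
\end{proof}

\begin{proposition}\label{pr.width}
There is a constant $k_0$ with the following property. From any system $\cS$ one can construct in polynomial time a system $\cS^\circ$ of width at most $k_0$ such that, for each $t$, the system $\cS$ has a solution in a member of $\cF_t$ if and only if $\cS^\circ$ does.
\end{proposition}
\begin{proof}
Let the variables of $\cS$ be $1,\dots,n$. The system $\cS^\circ$ has five global variables $e,f,f',y,r$. It begins with the relations $y\le e$ and $r\le e$, and with two copies of the anticommutation system of Lemma~\ref{le.express}, one for $(e,f)$ and one for $(e,f')$. Thus $\theta$ is defined in every solution. The rest of $\cS^\circ$ will say that
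\begin{equation}\label{eq.pointer}
 \sum_{j=1}^n\theta^j(r)=e,
\end{equation}
and that for every context $C$ of $\cS$ the products $r\,\theta^j(y)$, $j\in C$, are projections with
\begin{equation}\label{eq.check}
 \sum_{j\in C}r\,\theta^j(y)=r.
\end{equation}

To express \eqref{eq.check} for one context $C$, we use variables $y_j,c_j,s_j$ reserved for that context. Stage $0$ consists of the relations $y_0=y$ and $s_0=0$. For $1\le j\le n$, stage $j$ consists of $y_j=\theta(y_{j-1})$, expressed by Lemma~\ref{le.theta}, together with
\[
 \begin{cases}
 ry_j=c_j\ \text{ and }\ s_{j-1}+c_j=s_j&\text{if }j\in C,\\
 s_j=s_{j-1}&\text{if }j\notin C.
 \end{cases}
\]
The last stage is $s_n=r$. We express \eqref{eq.pointer} in the same way, starting from $y_0=r$ and $s_0=0$, imposing $y_j=\theta(y_{j-1})$ and $s_{j-1}+y_j=s_j$ at stage $j$, and ending with $s_n=e$.

List the equations one after another, and the contexts of each equation stage by stage, with new private variables for every relation. A stage involves a bounded number of variables, and a variable that is not global occurs only in one stage or in two consecutive ones. The width is therefore bounded by an absolute constant.

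Suppose that $\cS^\circ$ has a solution in $M$. Since $e$ is conjugate to $1-e$, it is not zero, and so $r\ne0$ by \eqref{eq.pointer}. By \eqref{eq.check}, the projections $p_j=r\,\theta^j(y)$ form a solution of $\cS$ in $rMr$.

Conversely, let $(p_j)$ be a solution of $\cS$ in $M$. Index the matrix units of $M_n$ by $\bZ/n$, and let $s\in M\otimes M_n$ be the cyclic shift, so that $s(x\otimes e_{jj})s^*=x\otimes e_{j-1,j-1}$. In the algebra of $2\times2$ matrices over $M\otimes M_n$ put
\[
 e=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
 \widehat f=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
 \widehat{f'}=\begin{pmatrix}0&s\\s^*&0\end{pmatrix}.
\]
The corner defined by $e$ is $M\otimes M_n$, and $\theta$ acts on it as conjugation by $s$. In this corner put
\[
 y=\sum_jp_j\otimes e_{jj},\qquad r=1\otimes e_{00}.
\]
Then \eqref{eq.pointer} holds. Moreover $r\,\theta^j(y)=p_j\otimes e_{00}$, so \eqref{eq.check} holds too. All partial sums in these equations are projections, so the relations of every stage can be satisfied. After tensoring once more with $M_2$ for the anticommutation systems, we have a solution of $\cS^\circ$ in $M\otimes M_{4n}$.
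\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.main}]
The sums in \eqref{eq.game} are contexts. The other relations have the form $ab=0$ or $a=0$, and are expressible. So there is a system $\cS$ that has a solution in a member of $\cF_t$ exactly when $\cG$ has a perfect $t$-strategy. Take
\[
 G=G\bigl((\cS^\circ)^+\bigr)^\flat.
\]
Proposition~\ref{pr.width}, Lemma~\ref{le.pack} and Corollary~\ref{cor.Hall} give the equivalence. The system $(\cS^\circ)^+$ has width at most $k_0+11$, so the cutwidth of $G$ is bounded by an absolute constant. Every step takes polynomial time, and none depends on $t$.
\end{proof}

\section{Hardness of approximation}\label{se.gap}

We now show that the negative instances can be taken to be far from having a quantum perfect matching. The projections in the next statement are not assumed to satisfy any orthogonality relations.

\begin{theorem}\label{th.gap}
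There are a constant $\varepsilon>0$ and a computable map from Turing machines $T$ to subcubic graphs $G_T$ without isolated vertices such that:
\begin{enumerate}
 \item[(1)] if $T$ halts, then $G_T$ has a $q$-perfect matching;
 \item[(2)] if $T$ does not halt, then $\err(P)\ge\varepsilon|V(G_T)|$ for every family $P=(P_e)$ of projections in a matrix algebra.
\end{enumerate}
\end{theorem}

To state the consequence for games we must choose a distribution on the questions. Two independent uniform vertices of a large subcubic graph are almost never close enough to test anything, so we use the following local distribution. The referee picks an oriented edge $(a,b)$ uniformly at random, and asks $(a,b)$ or $(a,a)$ with probability $1/2$ each. Let $\omega^*(G)$ be the supremum of the winning probability over all finite-dimensional entangled strategies.

\begin{corollary}\label{cor.gap}
There is an $\eta>0$ such that it is $\RE$-hard to distinguish subcubic graphs with a $q$-perfect matching from subcubic graphs with
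\[
 \nu_q(G)\le(1-\eta)\frac{|V(G)|}2\qquad\text{and}\qquad\omega^*(G)\le1-\eta.
\]
\end{corollary}
\begin{proof}
Let $G=G_T$, where $T$ does not halt. In a matching each $\Delta_v$ is a projection, so the Cauchy--Schwarz inequality gives
\[
 |V(G)|-2\sum_e\tau(P_e)=\sum_v\|\Delta_v\|_2^2\ge\frac{\err(P)^2}{|V(G)|}\ge\varepsilon^2|V(G)|.
\]

Next consider a finite-dimensional synchronous strategy. By convexity we may assume that it is given by partitions of unity $(p_{v,e})_e$ in a matrix algebra, and we may also assume that it only gives answers $e\ni v$. On the question $(a,b)$, where $e=ab$, the players lose whenever exactly one of them answers $e$. This happens with probability $d_e^2$, where $d_e=\|p_{a,e}-p_{b,e}\|_2$. Choose $P_e$ to be either of these two projections. Then $\err(P)\le\sum_ed_e$, so the probability of losing is at least
\[
 \frac1{2|E(G)|}\sum_ed_e^2\ge\frac{\err(P)^2}{2|E(G)|^2}\ge\frac29\varepsilon^2.
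\]

Finally we use the rounding theorem of \cite{MdlS}, which builds on \cite{Vid}. Suppose that the question distribution $\pi$ of a synchronous game is symmetric and satisfies $\pi(a,a)\ge\frac12\sum_b\pi(a,b)$ for all $a$, as ours does. The theorem says that if the entangled value is at least $1-\gamma$, then the synchronous value is at least $1-O(\gamma^{1/4})$, with an absolute implied constant. Hence $\omega^*(G)$ is bounded away from $1$ as well.
\end{proof}

The input for Theorem~\ref{th.gap} is the following consequence of $\mathsf{MIP}^*=\RE$, due to Culf and Mastel \cite{CM} (see also Harris \cite{Har}). We have replaced their rational distribution on edges by the uniform one, by repeating edges.

\begin{theorem}\label{th.col}
There are a constant $\delta>0$ and a computable map from Turing machines $T$ to multigraphs $H$ with at least one edge, with the following property. For partitions of unity $(p_{a,c})_{c\in\bZ/3}$, $a\in V(H)$, by projections in a matrix algebra, consider
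\[
 \frac1{|E(H)|}\sum_{ab\in E(H)}\ \sum_{c\in\bZ/3}\tau(p_{a,c}p_{b,c}).
\]
If $T$ halts, this quantity is $0$ for some choice of the projections. Otherwise it is at least $\delta$ for every choice.
\end{theorem}

We make the degrees bounded by the expander replacement of Papadimitriou and Yannakakis \cite{PY}. There are an integer $D$ and a rational $\lambda>0$ such that for every $d\ge1$ some graph $X_d$ on $d$ vertices, of maximum degree at most $D$, satisfies
\begin{equation}\label{eq.poincare}
 \sum_{ij\in E(X_d)}\|\xi_i-\xi_j\|^2\ge\frac\lambda d\sum_{i,j}\|\xi_i-\xi_j\|^2
\end{equation}
for all vectors $\xi_i$ in a Hilbert space. This is the usual spectral gap condition, so such a graph can be found by search.

Given $T$, let $H$ be as in Theorem~\ref{th.col}. A \emph{site} is a pair $(a,e)$ with $a\in e\in E(H)$. The two sites of an edge are \emph{opposite}. The sites of a vertex $a$ form its \emph{cloud}. On each non-empty cloud we place a copy of $X_{\deg a}$, and we call two sites \emph{neighbors} if they are adjacent in it.

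The system $\cS_T$ has twelve variables $x_{s,c,i}$ for each site $s$, where $c\in\bZ/3$ and $1\le i\le4$. Its contexts are the following pairs:
\begin{itemize}
 \item any two variables at the same site;
 \item $x_{s,c,i}$ and $x_{s',c,i'}$, when $s$ and $s'$ are opposite;
 \item $x_{s,c,i}$ and $x_{s',c',i'}$ with $c\ne c'$, when $s$ and $s'$ are neighbors.
\end{itemize}
We set $G_T=G(\cS_T)^\flat$. The number of contexts containing a given variable, the degrees of $G(\cS_T)$, and the ratio $|V(G_T)|/|E(H)|$ are all bounded by absolute constants.

\begin{proof}[Proof of Theorem~\ref{th.gap}]
(1) Take projections $p_{a,c}\in M_d$ for which the quantity in Theorem~\ref{th.col} vanishes. For a site $s$ in the cloud of $a$, assign to $x_{s,c,i}$ the projection
\[
 \sum_{j\in\bZ/3}p_{a,c+j}\otimes e_{jj}\otimes e_{ii}\in M_d\otimes M_3\otimes M_4.
\]
It has trace $1/12$, and the two projections of any context are orthogonal. This is a packing of $\cS_T$, and Corollary~\ref{cor.Hall} applies.

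(2) Suppose that no $\varepsilon$ works. Then there is a sequence of non-halting machines, not necessarily distinct, and of families $P$ of matrix projections on their graphs, along which $\err(P)/n\to0$. Here $n=|E(H)|$, and we suppress the index of the sequence. By Lemma~\ref{le.split} we may take $P$ to be a family on $G(\cS_T)$.

We will deal with families $(Y_i)$ of $O(n)$ matrices or scalars, with uniformly bounded operator norms. Write $Y_i\approx Y_i'$ if
\[
 \frac1n\sum_i\|Y_i-Y_i'\|_2\to0.
\]
Equivalently, the same holds with the norms squared. This relation is preserved by sums of boundedly many terms, by products, by taking traces, and by reindexing along maps with fibers of bounded size. Our hypothesis is that $\Delta_v\approx0$.

\emph{Step 1: adjacent edges.} For an edge $e$ at $v$ we have
\[
 \sum_{e'\ni v,\ e'\ne e}\|P_{e'}P_e\|_2^2=-\tau(P_e\Delta_vP_e)\le\|\Delta_v\|_2.
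\]
So $P_eP_{e'}\approx0$, over all pairs of distinct edges that meet.

\emph{Step 2: wires.} Define $U_g$, $V_g$, $E_g$, $S_g$, $Q_g$ and $\sigma_g$ by the formulas of Section~\ref{se.Hall}. Apart from the fact that the $P_e$ are projections, the proof of Lemma~\ref{le.key} used three things: the vanishing of the right-hand side of \eqref{eq.cubic}, equation \eqref{eq.Sigma}, and $Q_g^2=Q_g$. The first and third hold up to $\approx$ by Step 1, and the second does because $\Delta_v\approx0$. Therefore
\[
 \sigma_g\approx9\tau(S_g)-3\tau(E_g).
\]
The count \eqref{eq.count}, with $\Delta_v\approx0$ at the hubs and at the vertices of $B$, now gives $\frac1n\sum_g\sigma_g\to0$. Inequality \eqref{eq.sigma} holds exactly. In particular $\sigma_g\ge0$, so $\sigma_g\approx0$, and we obtain
\[
 U_g\approx V_g,\qquad U_g\approx U_gE_g,\qquad 6\tau(U_g)\approx\tau(E_g).
\]
For distinct wires $g,g'$ of a cluster, Step 1 gives $U_gU_{g'}\approx U_gE_gE_{g'}U_{g'}\approx0$. The equation at the hub shows that the sum of the $\tau(U_g)$ over a cluster is $\approx1/6$.

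\emph{Step 3: variables.} For each variable $x$ choose one of its main wires $g$, and put $p_x=U_g$. Subtracting the equations at $a_{x,C}$ and $b_{x,C}$ shows that $U_{g'}\approx U_{g''}$ for consecutive main wires $g',g''$ of $x$. There are boundedly many of these, so $U_{g'}\approx p_x$ for all of them. Applying Step 2 to the clusters of main wires, we find that over all contexts $\{x,y\}$,
\begin{equation}\label{eq.approx}
 p_xp_y\approx0,\qquad\tau(p_x)+\tau(p_y)\approx\frac16.
\end{equation}

\emph{Step 4: sites.} Let $p_1,\dots,p_{12}$ be the projections at a site. Grouping them in six pairs gives $\sum_i\tau(p_i)\approx1$. Hence
\[
 \Bigl\|1-\sum_ip_i\Bigr\|_2^2=1-\sum_i\tau(p_i)+\sum_{i\ne j}\tau(p_ip_j)\approx0.
\]
We round them to a partition of unity. Put $A=\sum_ii\,p_i$, so that $(A-i)p_i\approx0$. Let $\widetilde p_j$ be the spectral projection of $A$ for the set of reals whose nearest point in $\{1,\dots,12\}$ is $j$, with ties broken arbitrarily. For $j\ne i$ we have $\|\widetilde p_jp_i\|_2\le2\|(A-i)p_i\|_2$. It follows that
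\[
 \widetilde p_j\approx\sum_i\widetilde p_jp_i\approx\widetilde p_jp_j\approx\sum_i\widetilde p_ip_j=p_j.
\]
So we may assume that the twelve projections at each site add up to $1$, while \eqref{eq.approx} still holds.

Let $p_{s,c}$ be the sum over $i$ of the projections of the variables $x_{s,c,i}$. For opposite sites $s,s'$ we have $p_{s,c}p_{s',c}\approx0$. For neighbors we have $p_{s,c}p_{s',c'}\approx0$ whenever $c\ne c'$, and hence
\[
 p_{s,c}\approx p_{s,c}p_{s',c}\approx p_{s',c}.
\]

\emph{Step 5: clouds.} Apply \eqref{eq.poincare} to the vectors $\xi_s=(p_{s,c})_c$ in the cloud of a non-isolated vertex $a$. By averaging, the cloud contains a site $s(a)$ with
\[
 \sum_s\|\xi_s-\xi_{s(a)}\|^2\le\frac1\lambda\sum_{ss'}\|\xi_s-\xi_{s'}\|^2,
\]
where $s$ runs over the cloud and $ss'$ over its pairs of neighbors. Put $p_{a,c}=p_{s(a),c}$. Summing the last inequality over $a$ and using Step 4, we get $p_{(a,e),c}\approx p_{a,c}$ as families indexed by the sites. Consequently, over the edges $e=ab$ of $H$,
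\[
 p_{a,c}p_{b,c}\approx p_{(a,e),c}\,p_{(b,e),c}\approx0.
\]
The quantity in Theorem~\ref{th.col} therefore tends to $0$ along our sequence. This contradicts the fact that it is at least $\delta$.
\end{proof}

The gap in Corollary~\ref{cor.gap} cannot be large, because the ordinary matching number is already a good approximation.

\begin{proposition}\label{pr.76}
For every graph $G$ and every $t$ we have $\nu(G)\le\nu_t(G)\le\frac76\nu(G)$. The upper bound is attained by $K_7$.
\end{proposition}
\begin{proof}
The lower bound is clear. By the Tutte--Berge formula \cite{LP} there is a set $A\subseteq V(G)$ with
\[
 \nu(G)=|A|+\sum_L\bigl\lfloor|L|/2\bigr\rfloor,
\]
where $L$ runs over the vertex sets of the components of $G-A$. In a matching in $M$, the edges meeting $A$ have total trace at most $|A|$.

Let $\Sigma$ be the sum of the projections on the edges inside $L$. We always have $\tau(\Sigma)\le|L|/2$, and this is at most $\frac76\lfloor|L|/2\rfloor$ unless $|L|$ is $1$, $3$ or $5$. In the first case $\Sigma=0$. In the second, any two edges meet, so $\Sigma\le1$. In the third, Lemma~\ref{le.cubic} gives
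\[
 0\le\tau\bigl((\Sigma-2)^2(\Sigma+1)\bigr)=\tau(\Sigma^3-3\Sigma^2+4)=4-2\tau(\Sigma),
\]
so $\tau(\Sigma)\le2$. Adding up proves the upper bound. Finally, $\nu(K_7)=3$ and $\nu_t(K_7)=7/2$.
\end{proof}

\begin{remark}
The graphs in Theorem~\ref{th.gap} cannot be taken to have bounded cutwidth. Indeed, a graph of cutwidth $w$ on $m$ vertices falls into components of at most $\ell$ vertices after the deletion of at most $wm/\ell$ edges. This changes the infimum of $\err$ by at most $2wm/\ell$, and that infimum is additive over components. For fixed $\varepsilon$ and large $\ell$, a finite table of approximate values would then distinguish the two cases of the theorem.
\end{remark}

We have not tried to optimize $w$ or $\eta$, and we do not know the least treewidth at which the problem becomes undecidable. Nor do our methods settle the case of graphs on a fixed surface, which is singled out in \cite[Corollary 1.7]{Chen}. Every cluster in Theorem~\ref{th.Hall} contains its own non-planar subgraph, so the genus of our graphs is unbounded.

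\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}

\bibitem{Ark} A.~Arkhipov. Extending and characterizing quantum magic games. arXiv:1209.3819.

\bibitem{Bod} H.~L. Bodlaender. A partial $k$-arboretum of graphs with bounded treewidth. \emph{Theoret. Comput. Sci.} 209 (1998), 1--45.

\bibitem{Chen} A.~Chen. Quantum perfect matchings: from planar structure to undecidability. arXiv:2612.41465.

\bibitem{Cou} B.~Courcelle. The monadic second-order logic of graphs. I. Recognizable sets of finite graphs. \emph{Inform. and Comput.} 85 (1990), 12--75.

\bibitem{CMNR} D.~Cui, L.~Man\v{c}inska, S.~S. Nezhadi and D.~E. Roberson. Quantum perfect matchings. arXiv:2502.05136.

\bibitem{CM} E.~Culf and K.~Mastel. RE-completeness of entangled constraint satisfaction problems. arXiv:2410.21223.

\bibitem{Edm} J.~Edmonds. Paths, trees, and flowers. \emph{Canad. J. Math.} 17 (1965), 449--467.

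\bibitem{FMS} H.~Fu, C.~A. Miller and W.~Slofstra. The membership problem for constant-sized quantum correlations is undecidable. arXiv:2101.11087.

\bibitem{Har} S.~J. Harris. Approximate quantum 3-colorings of graphs and the quantum Max 3-Cut problem. arXiv:2412.19405.

\bibitem{JNVWY} Z.~Ji, A.~Natarajan, T.~Vidick, J.~Wright and H.~Yuen. $\mathsf{MIP}^*=\mathsf{RE}$. arXiv:2001.04383.

\bibitem{KPS} S.-J. Kim, V.~I. Paulsen and C.~Schafhauser. A synchronous game for binary constraint systems. \emph{J. Math. Phys.} 59 (2018), 032201.

\bibitem{LBPC} P.~Lison\v{e}k, P.~Badziag, J.~R. Portillo and A.~Cabello. Kochen--Specker set with seven contexts. \emph{Phys. Rev. A} 89 (2014), 042101.

\bibitem{LP} L.~Lov\'asz and M.~D. Plummer. \emph{Matching Theory}. North-Holland, Amsterdam, 1986.

\bibitem{MR} L.~Man\v{c}inska and D.~E. Roberson. Quantum isomorphism is equivalent to equality of homomorphism counts from planar graphs. \emph{Proc. 61st FOCS} (2020), 661--672.

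\bibitem{MdlS} A.~Marrakchi and M.~de la Salle. Almost synchronous correlations and Tomita--Takesaki theory. arXiv:2307.08129.

\bibitem{Mer} N.~D. Mermin. Simple unified form for the major no-hidden-variables theorems. \emph{Phys. Rev. Lett.} 65 (1990), 3373--3376.

\bibitem{MNY} H.~Mousavi, S.~S. Nezhadi and H.~Yuen. Nonlocal games, compression theorems, and the arithmetical hierarchy. arXiv:2110.04651.

\bibitem{PY} C.~H. Papadimitriou and M.~Yannakakis. Optimization, approximation, and complexity classes. \emph{J. Comput. System Sci.} 43 (1991), 425--440.

\bibitem{PSSTW} V.~I. Paulsen, S.~Severini, D.~Stahlke, I.~G. Todorov and A.~Winter. Estimating quantum chromatic numbers. \emph{J. Funct. Anal.} 270 (2016), 2188--2222.

\bibitem{Slo} W.~Slofstra. Tsirelson's problem and an embedding theorem for groups arising from non-local games. \emph{J. Amer. Math. Soc.} 33 (2020), 1--56.

\bibitem{Vid} T.~Vidick. Almost synchronous quantum correlations. \emph{J. Math. Phys.} 63 (2022), 022201.

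\end{thebibliography}

\end{document}
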